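# The dimension of partial group cohomology, and Holt's conjecture on locally finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cohomological dimension of the partial group cohomology of Alvares, Alves and Redondo. For a field $K$ and a group $G$ of cardinality $\aleph_n$ it equals $\max\{\operatorname{cd}_KG,\ \operatorname{hd}_KG+n\}$. This disproves two conjectures of Alves, Dokuchaev and Kochloukova. We also prove, in ZFC, that every amenable group of cardinality $\aleph_n$ has cohomological dimension at least $n+1$. In particular, a locally finite group of cardinality $\aleph_n$ has rational cohomological dimension exactly $n+1$. For such a group we show that $H^{n+1}(G,A[G])$ has cardinality $|A|^{\aleph_n}$ for every nonzero abelian group $A$. These results settle two conjectures made by Holt in 1981.

## 1. Introduction

Throughout, $K$ is a field and $n\ge 0$ is an integer. We write $\operatorname{cd}$ and $\operatorname{hd}$ for cohomological and homological dimension, and $\operatorname{pd}$ for projective dimension.

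### Previous work

The partial group algebra $K_{\rm par}G$ is generated by symbols $[g]$, $g\in G$, subject to
$$[1]=1,\qquad [s^{-1}][s][t]=[s^{-1}][st],\qquad [s][t][t^{-1}]=[st][t^{-1}].$$
The idempotents $e_g=[g][g^{-1}]$ generate a commutative subalgebra $B$. It is a $K_{\rm par}G$-module under $[g]\cdot b=[g]b[g^{-1}]$.

Alvares, Alves and Redondo [AAR] defined $H^*_{\rm par}(G,M)=\operatorname{Ext}^*_{K_{\rm par}G}(B,M)$. These groups form the second page of their spectral sequence for the Hochschild cohomology of a partial smash product. The range in which they can be nonzero is measured by
$$\operatorname{cd}^{\rm par}_KG=\operatorname{pd}_{K_{\rm par}G}B .$$

Alves, Dokuchaev and Kochloukova [ADK] proved that $\operatorname{cd}^{\rm par}_KG\ge\operatorname{cd}_KG$, with equality for $G=\mathbb Z$. They conjectured that equality always holds (their Conjecture D). In particular, they conjectured that the partial augmentation ideal $\ker(K_{\rm par}G\to B)$ of a free group is projective (Conjecture E). Jerez [J] proved Conjecture D for countable groups.

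For uncountable groups, even $\operatorname{cd}_KG$ has been poorly understood. If $|G|=\aleph_n$, the theorems of Jensen and Osofsky (see [O]) give
$$\operatorname{hd}_KG\le \operatorname{cd}_KG\le \operatorname{hd}_KG+n+1. \tag{1}$$
The basic test case is a locally finite group $G$ of cardinality $\aleph_n$. For a finite field $k$ in which the orders of the elements of $G$ are invertible, Holt [H1] made three conjectures (see also [KT]):

* **(H1)** $\operatorname{cd}_kG=n+1$.
* **(H2)** $|H^{n+1}(G,kG)|=2^{\aleph_n}$.
* **(H3)** $H^i(G,kG)=0$ for $i\le n$.

Dicks, Kropholler, Leary and Thomas [DKLT, §1] formulated them for general coefficients; (H1) is their Conjecture 1.7.

Conjecture (H1) was known for $n\le1$, by Dunwoody's theorem [D]; see also [H2]. Osofsky proved it for groups generated by finite subgroups whose pairwise products are subgroups, and Holt proved it for groups with a "finite extension property". These results are surveyed in [DKLT, §1]. For arbitrary locally finite groups, Kropholler and Thomas [KT] obtained consistency results, which use hypotheses beyond ZFC.

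### New results

All the following are theorems of ZFC.

**Theorem A.** *If $|G|=\aleph_n$, then*
$$\operatorname{cd}^{\rm par}_KG=\max\{\operatorname{cd}_KG,\ \operatorname{hd}_KG+n\},\qquad \operatorname{gl.dim}K_{\rm par}G=\operatorname{hd}_KG+n+1 .$$
*If $|G|\ge\aleph_\omega$, both $\operatorname{cd}^{\rm par}_KG$ and $\operatorname{gl.dim}K_{\rm par}G$ are infinite.*

Thus a free group of rank $\aleph_n$ has partial cohomological dimension $n+1$. Conjectures D and E of [ADK] fail for every uncountable free group.

**Theorem B.** *Let $G$ be an amenable group with $|G|\ge\aleph_n$, and let $k$ be a nonzero commutative ring. Then $\operatorname{cd}_kG\ge n+1$.*

For an abelian group $A$, let $A[G]=\mathbb ZG\otimes A$ be the induced module.

**Theorem C.** *Let $G$ be a locally finite group of cardinality $\aleph_n$, and let $A$ be a nonzero abelian group. Then $|H^{n+1}(G,A[G])|=|A|^{\aleph_n}$.*

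Theorem B and (1) prove (H1), and Theorem C proves (H2).

Bridson and Kropholler [BK, Conjecture III.1] conjectured that the upper bound in (1) is attained for uncountable elementary amenable groups. They studied nilpotent-by-polycyclic-by-finite groups over $\mathbb Q$ in detail, and left the uncountable case open. We settle that case over every field.

**Theorem D.** *Let $G$ have a nilpotent normal subgroup with polycyclic-by-finite quotient, and let $|G|=\aleph_n$ with $n\ge1$. Then $\operatorname{cd}^{\rm par}_KG=\operatorname{cd}_KG=\operatorname{hd}_KG+n+1$.*

We do not prove (H3), or the Bridson–Kropholler conjecture for all elementary amenable groups.

### Method

A group of cardinality $\aleph_n$ has room for $n$ subgroups in general position, each closed under a prescribed chain homotopy. Amenability forces the complex of cosets of these subgroups to have a top-dimensional cycle. It also prevents this cycle from lying in a free module. No normality or permutability of subgroups is needed.

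The use of closed substructures to bound projective dimension from below goes back to Osofsky and Pierce. The coding along stationary sets in §4 follows a technique of Shelah and Eklof from abelian group theory.

## 2. Thick systems of subgroups

A *system* $\mathbf G=(G;G_1,\dots,G_m)$ is a group together with $m\ge0$ subgroups. For $S\subseteq[m]=\{1,\dots,m\}$ put $G_S=\bigcap_{j\in S}G_j$, with $G_\emptyset=G$. Write
$$D=G_{[m]},\qquad N_j=G_{[m]\setminus\{j\}} .$$
We call $D$ the *core*. The system is *thick* if $D$ is infinite and $[N_j:D]=\infty$ for every $j$. An infinite group with $m=0$ is a thick system.

**Lemma 2.1.** *Let $\mathbf G$ be thick, with $|D|=\aleph_r$ and $1\le r<\omega$. There is a set $\Sigma\subseteq G$ of cardinality $\aleph_{r-1}$ with the following property. If $\Sigma\subseteq L\le L'\le G$, $|L|=\aleph_{r-1}$ and $[D\cap L':D\cap L]=\infty$, then*
$$(L';\,G_1\cap L',\dots,G_m\cap L',\,L)$$
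*is thick, and its core has cardinality $\aleph_{r-1}$.*

*Proof.* Let $\Sigma$ consist of $\aleph_{r-1}$ elements of $D$ and, for each $j$, of $\aleph_0$ elements of $N_j$ lying in distinct cosets of $D$. The new core is $D\cap L$. The new groups "$N_j$" are $N_1\cap L,\dots,N_m\cap L$ and $D\cap L'$. Each contains $D\cap L$ with infinite index. ∎

**Lemma 2.2.** *Let $\mathbf G$ be thick and $G$ amenable. There is an element $\zeta=\sum_{t\in T}n_t\,t\in\mathbb ZG$ such that:*

1. *the cosets $tD$, $t\in T$, are distinct, and $\gcd(n_t:t\in T)=1$;*
2. *the image of $\zeta$ in $\mathbb Z[G/N_j]$ is zero for every $j$.*

*Proof.* For $m=0$ take $\zeta=1$. For $m\geq 1$ it suffices to show that
$$\mathbb Z[G/D]\longrightarrow\bigoplus_j\mathbb Z[G/N_j]$$
is not injective. We can then divide a nonzero element of the kernel by the gcd of its coefficients and lift it to $\mathbb ZG$.

Suppose the map is injective. Join each coset $xD$ to the $m$ pairs $(j,xN_j)$. By comparing ranks, every finite set of cosets has at least as many neighbours as elements. Hall's marriage theorem holds for arbitrary families of finite sets. It gives an index $j=j(xD)$ for each coset such that $xD\mapsto(j,xN_j)$ is injective.

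Let $U_j\subseteq G$ be the union of the cosets that receive the index $j$. Suppose $s,s'\in N_j$ and $x\in U_js^{-1}\cap U_js'^{-1}$. Then $xs$ and $xs'$ lie in $U_j$ and in the same coset of $N_j$. Hence $xsD=xs'D$, so $sD=s'D$.

Since $[N_j:D]=\infty$, the set $U_j$ has infinitely many pairwise disjoint right translates. It therefore has measure zero for a right-invariant finitely additive probability measure on $G$. This contradicts $G=U_1\cup\dots\cup U_m$. ∎

## 3. Proof of Theorem B

We use the following observation here and in §5. Let $(P_*,\partial)$ be a projective resolution of a module of projective dimension at most $n$. Then $P_n/\partial P_{n+1}$ is projective, so there is a projection $P_n\to\partial P_{n+1}$. Lifting it gives a module homomorphism
$$\sigma:P_n\to P_{n+1}\quad\text{with}\quad\partial\sigma\partial=\partial\ \text{ on }P_{n+1}. \tag{2}$$

Cohomological dimension does not increase on passing to a subgroup or to a residue field of $k$. So we may assume that $|G|=\aleph_n$ and that $k=K$ is a field. Suppose that $\operatorname{cd}_KG\le n$. Let $P_i=K[G^{i+1}]$ be the homogeneous bar resolution, and choose $\sigma$ as in (2).

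**Step 1: a thick system.** Call a subgroup $L$ *closed* if $\sigma(K[L^{n+1}])\subseteq K[L^{n+2}]$. Each value of $\sigma$ involves only finitely many group elements. So every infinite subset of $G$ lies in a closed subgroup of the same cardinality.

Start with $m=0$ and apply Lemma 2.1 $n$ times, each time with $L'=G$ and $L$ closed. The index condition holds because $|L|<|D|$. We obtain a thick system $(G;G_1,\dots,G_n)$ in which every $G_j$ is closed.

**Step 2: a complex of free modules.** For $S\subseteq[n]$, let $P^S\subseteq P$ be the subcomplex spanned by the tuples whose entries lie in a single left coset of $G_S$. It is induced from the bar resolution of $G_S$, so it resolves $K[G/G_S]$. Put
$$Q=P\Big/\sum_jP^{\{j\}} .$$
Each $Q_i$ has a $K$-basis permuted freely by $G$, so it is a free $KG$-module.

With the usual alternating signs, the sequence of complexes
$$0\to P^{[n]}\to\bigoplus_{|S|=n-1}P^S\to\dots\to P^{\emptyset}\to Q\to0$$
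is exact. To see this, fix a tuple $\tau$ and let $J=\{j:\tau\in P^{\{j\}}\}$. Then $\tau\in P^S$ if and only if $S\subseteq J$. If $J\ne\emptyset$, the $\tau$-component of the sequence is the augmented chain complex of the simplex on $J$. If $J=\emptyset$, it is the identity $K\to K$.

It follows that $Q$ has the same homology modules as the complex with $\bigoplus_{|S|=i}K[G/G_S]$ in degree $i$. In particular,
$$H_n(Q)\cong\ker\Big(K[G/D]\to\bigoplus_jK[G/N_j]\Big).$$
This kernel contains the image $\bar\zeta$ of the element $\zeta=\sum_{t\in T}n_tt$ of Lemma 2.2. By part 1 of that lemma, $\bar\zeta\neq0$.

**Step 3: an embedding.** The map $\sigma$ is $G$-linear and each $G_j$ is closed. Hence $\sigma$ preserves each $P^{\{j\}}$ and induces a map $Q_n\to Q_{n+1}$ satisfying (2). Thus $\partial Q_{n+1}$ is a direct summand of $Q_n$, and $H_n(Q)\subseteq Q_n/\partial Q_{n+1}$ embeds in the free module $Q_n$.

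Taking a suitable coordinate, we obtain a $KG$-homomorphism $\varphi:H_n(Q)\to KG$ with $w=\varphi(\bar\zeta)\neq0$.

**Step 4: a dimension count.** Let $s=|\operatorname{supp}w|$, and choose a finite set $W\subseteq D$ with $|W|>2s$. By Følner's condition there is a nonempty finite set $F\subseteq G$ with $|FTW|\le2|F|$.

Every left coset of $D$ that meets $FT$ contains at least $|W|$ elements of $FTW$. Therefore
$$\dim\operatorname{span}(F\bar\zeta)\le 2|F|/|W|<|F|/s .$$
On the other hand, the supports of the members of a maximal independent subset of $Fw$ cover $F\cdot\operatorname{supp}w$, which has at least $|F|$ elements. So $\dim\operatorname{span}(Fw)\ge|F|/s$.

But $\varphi$ maps the first span onto the second. This contradiction proves Theorem B. ∎

## 4. Proof of Theorem C

In this section all groups are locally finite, and $A\ne0$ is a fixed abelian group. For $X\subseteq G$, let $A[X]$ be the group of finitely supported functions $X\to A$, extended by zero when convenient. The action on $A[G]$ is $(gu)(x)=u(g^{-1}x)$.

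### 4.1. The cohomology of a system

For a system $\mathbf G=(G;G_1,\dots,G_m)$ and a subgroup $L\le G$, define
$$C^d(L,\mathbf G)=\{f:L^d\to A[G]\ \mid\ f((L\cap G_j)^d)\subseteq A[G_j]\text{ for all }j\}.$$
This is a subcomplex of the inhomogeneous cochain complex $(C^*(L,A[G]),\delta)$. Denote its cohomology by $H^*(L,\mathbf G)$. When $L=G$ we write $C^*(\mathbf G)$ and $H^*(\mathbf G)$. For $m=0$ we have $H^*(\mathbf G)=H^*(G,A[G])$.

Restriction of these cochains to a subgroup of $L$ is surjective, since a cochain can be extended by zero.

Put $X_S=G\setminus\bigcup_{j\in S}G_j$ and $X=X_{[m]}$. The set $X_S$ is stable under left multiplication by $G_S$.

**Lemma 4.1.** *Let $F\le G$ be finite. Then $H^d(F,\mathbf G)=0$ for $d>m$, and*
$$H^m(F,\mathbf G)\cong A[X]^{F\cap D}\Big/\sum_j\big\{u|_X:\ u\in A[X_{[m]\setminus\{j\}}]^{F\cap N_j}\big\}. \tag{3}$$
*Restriction to a subgroup of $F$ is induced by the inclusion of fixed points.*

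*Proof.* Restricting both arguments and values, with alternating signs, gives a sequence of complexes
$$0\to C^*(F,\mathbf G)\to C^*(F,A[G])\to\bigoplus_{|S|=1}C^*(F\cap G_S,A[X_S])\to\dots\to C^*(F\cap D,A[X])\to0 .$$
In degree $d$ it splits into components indexed by pairs $(\tau,x)\in F^d\times G$. Let $J=\{j:\tau\in G_j^d,\ x\notin G_j\}$. The pair contributes a copy of $A$ to the term indexed by $S$ exactly when $S\subseteq J$. It contributes to $C^d(F,\mathbf G)$ exactly when $J=\emptyset$. So the sequence is exact, as in Step 2 of §3.

The finite group $F\cap G_S$ acts freely on $X_S$. Hence the module $A[X_S]$ is coinduced and has no higher cohomology. It follows that $H^*(F,\mathbf G)$ is the cohomology of the complex with $\bigoplus_{|S|=i}A[X_S]^{F\cap G_S}$ in degree $i$. This identification is natural in $F$. ∎

**Lemma 4.2.** *If $|L|\le\aleph_r$ with $0\le r<\omega$, then $H^d(L,\mathbf G)=0$ for $d>m+r+1$.*

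*Proof.* We use induction on $r$, starting from finite groups, which Lemma 4.1 covers. Write an infinite $L$ as the union of a continuous well-ordered chain of subgroups $L_\alpha$ of smaller cardinality. Both $H^d(L_\alpha,\mathbf G)$ and $H^{d-1}(L_\alpha,\mathbf G)$ vanish.

Given a $d$-cocycle $f$ on $L$, we construct compatible cochains $b_\alpha$ with $\delta b_\alpha=f|_{L_\alpha}$. Choose any such $b_0$, and take unions at limit ordinals. At a successor, choose $b'$ with $\delta b'=f|_{L_{\alpha+1}}$. Then $b'|_{L_\alpha}-b_\alpha=\delta c$ for some $c$. Extend $c$ by zero to $\tilde c$, and put $b_{\alpha+1}=b'-\delta\tilde c$. The union of the $b_\alpha$ has coboundary $f$. ∎

### 4.2. A support estimate

**Lemma 4.3.** *Let $v\in A[G]$ be fixed by a finite subgroup $E$. Let $\zeta\in\mathbb ZG$ and $w=\zeta v$. Suppose that $w(y)\ne0$, and that $\operatorname{supp}w\setminus\{y\}$ is covered by $s$ left cosets of subgroups, none of these cosets containing $y$. Then $|E|\le4^s$.*

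*Proof.* Replacing $\zeta$ by $y^{-1}\zeta$, assume $y=1$. The cosets are then $c_iH_i$ with $c_i\notin H_i$. Let $F$ be a finite subgroup containing $E$ and $\operatorname{supp}\zeta$.

For each $i$, colour the right cosets of $H_i$ red or blue at random, all choices being fair and independent. Put
$$U=\{x\in F:\ \text{for every } i,\ H_ix\text{ is red and }H_ic_i^{-1}x\text{ is blue in the $i$-th colouring}\}.$$
Since $H_ix\ne H_ic_i^{-1}x$, the expected size of $U$ is $4^{-s}|F|$. Fix colourings with $|U|\ge4^{-s}|F|$.

If $x,x'\in U$, then $xx'^{-1}\notin c_iH_i$. Otherwise the blue coset $H_ic_i^{-1}x$ would equal the red coset $H_ix'$. Hence the matrix $(w(xx'^{-1}))_{x,x'\in U}$ is diagonal, with every diagonal entry equal to $w(1)\neq 0$. Its rows generate the subgroup $\langle w(1)\rangle^U$ of $A^U$, which needs $|U|$ generators.

Because $w=\zeta v$, each row is an integer combination of the vectors $(v(gx'^{-1}))_{x'\in U}$ with $g\in F$. Such a vector depends only on the coset $Eg$. So $\langle w(1)\rangle^U$ lies in an abelian group with $|F|/|E|$ generators, and therefore needs at most that many generators itself. Thus $4^{-s}|F|\le|U|\le|F|/|E|$. ∎

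### 4.3. The top cohomology

**Proposition 4.4.** *Let $\mathbf G=(G;G_1,\dots,G_m)$ be thick, with $|G|=|D|=\aleph_r$ and $r<\omega$. Then $|H^{m+r+1}(\mathbf G)|\ge|A|^{\aleph_r}$.*

*Proof.* We use induction on $r$, for all $m$ and all systems simultaneously.

**The case $r=0$.** Take $\zeta=\sum_{t\in T}n_tt$ from Lemma 2.2. Put
$$F_0=\langle T\rangle,\qquad Y=\bigcup_jF_0G_j .$$
The set $Y$ is a union of finitely many left cosets of the $G_j$, say $q$ of them. Its complement is contained in $X$ and is stable under left multiplication by $F_0$.

The complement is also infinite. Indeed, each $G_j$ has infinite index in $G$, as does the trivial subgroup. By B. H. Neumann's lemma, no group is a finite union of cosets of subgroups of infinite index.

For $u\in A[G]$ put $\Phi(u)=(\zeta u)|_{G\setminus Y}$. Since $(\zeta u)(y)=\sum_t n_tu(t^{-1}y)$, this depends only on $u|_X$. If $u$ is fixed by $F_0\cap N_j$, then $\zeta u=0$ by part 2 of Lemma 2.2. So $\Phi$ vanishes on the denominator of (3) for $F=F_0$, and is well defined on $H^m(F_0,\mathbf G)$.

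Choose recursively finite subgroups $F_0<F_1<\cdots$ with union $G$, and elements $x_i\in F_{i+1}\setminus(F_i\cup Y)$, so that the groups $D_i=F_i\cap D$ satisfy
$$|D_{i+1}|>4^{\,q+2|F_i|}. \tag{4}$$
This is possible because $D$ and $G\setminus Y$ are infinite.

The complex $C^*(\mathbf G)$ is the inverse limit of the complexes $C^*(F_i,\mathbf G)$ along surjections. The Milnor sequence [W, Theorem 3.5.8] therefore gives an embedding
$$\varprojlim{}^1H^m(F_i,\mathbf G)\hookrightarrow H^{m+1}(\mathbf G).$$

For $a=(a_i)\in A^\omega$, let $u_i\in A[X]^{D_i}$ be the function equal to $a_i$ on $D_ix_i$ and to zero elsewhere. By (3), the assignment $a\mapsto(u_i)$ defines a homomorphism $A^\omega\to\varprojlim^1H^m(F_i,\mathbf G)$. We claim that every sequence in its kernel is eventually zero.

Let $a$ be in the kernel. Then there are $v_i\in A[X]^{D_i}$ such that $u_i$ and $v_i-v_{i+1}$ have the same class in $H^m(F_i,\mathbf G)$. Restrict to $F_0$, apply $\Phi$ and sum. This gives
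$$\Phi(v_{i+1})=\Phi(v_0)-\Phi(u_0)-\dots-\Phi(u_i).$$

Take any $i$ with $\operatorname{supp}v_0\subseteq F_i$. All terms on the right except the last are supported in $F_i$. The last is supported in the disjoint coset $F_ix_i$. Hence $w=\zeta v_{i+1}$ is supported in $Y\cup F_i\cup F_ix_i$. Since the cosets $tD$ are distinct, we also have
$$w(tx_i)=-n_ta_i\qquad(t\in T).$$

Suppose $a_i\ne0$. As $\gcd(n_t)=1$, we have $w(y)\neq 0$ for some $y=tx_i$, and $y\notin Y$. The rest of $\operatorname{supp}w$ is covered by the $q$ cosets forming $Y$ and by at most $2|F_i|$ singletons, which are cosets of the trivial subgroup. Lemma 4.3 with $E=D_{i+1}$ now contradicts (4). This proves the claim.

Partition $\omega$ into infinitely many infinite sets. By the claim, our homomorphism is injective on the sequences that are constant on each part. There are $|A|^{\aleph_0}$ of these.

**The case $r\ge1$.** Put $d=m+r+1$, and take $\Sigma$ from Lemma 2.1. Write $G$ as the union of a continuous chain $(L_\alpha)_{\alpha<\omega_r}$ of subgroups of cardinality $\aleph_{r-1}$, with
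$$\Sigma\subseteq L_0,\qquad[D\cap L_{\alpha+1}:D\cap L_\alpha]=\infty .$$
This is possible because $|D|=\aleph_r$. Consider the systems
$$\mathbf L_\alpha=(L_\alpha;\,G_1\cap L_\alpha,\dots,G_m\cap L_\alpha),$$
$$\mathbf L_\alpha^+=(L_{\alpha+1};\,G_1\cap L_{\alpha+1},\dots,G_m\cap L_{\alpha+1},\,L_\alpha).$$
Then $C^*(\mathbf L_\alpha^+)\subseteq C^*(\mathbf L_{\alpha+1})$, and restriction maps $C^*(\mathbf L_\alpha^+)$ onto $C^*(\mathbf L_\alpha)$.

Lemma 4.2 gives $H^d(\mathbf L_\alpha)=0$. By Lemma 2.1, the induction hypothesis applies to $\mathbf L_\alpha^+$, in degree $(m+1)+(r-1)+1=d$. So we may fix injections of sets
$$\xi_\alpha:A\to H^d(\mathbf L_\alpha^+).$$

Given a function $\theta:\omega_r\to A$, we construct cocycles $f_\alpha\in C^d(\mathbf L_\alpha)$, each extending the earlier ones, such that $f_{\alpha+1}$ lies in $C^d(\mathbf L^+_\alpha)$ and represents $\xi_\alpha(\theta(\alpha))$.

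Start with $f_0=0$ and take unions at limit ordinals. Given $f_\alpha$, choose a representative $f'$ of $\xi_\alpha(\theta(\alpha))$. Since $H^d(\mathbf L_\alpha)=0$, we have $f_\alpha-f'|_{L_\alpha}=\delta c$ for some $c\in C^{d-1}(\mathbf L_\alpha)$. Extend $c$ by zero to $\tilde c\in C^{d-1}(\mathbf L_\alpha^+)$, and put $f_{\alpha+1}=f'+\delta\tilde c$. The union of the $f_\alpha$ is a cocycle $f^\theta\in C^d(\mathbf G)$.

Suppose that $f^\theta-f^{\theta'}=\delta b$ with $b\in C^{d-1}(\mathbf G)$. The values of $b$ have finite support, and $\omega_r$ is regular and uncountable. So the set
$$\{\alpha<\omega_r:\ b(L_\alpha^{d-1})\subseteq A[L_\alpha]\}$$
is closed and unbounded. For $\alpha$ in this set, define $b_\alpha(\tau)=b(\tau)|_{L_{\alpha+1}}$ for $\tau\in L_{\alpha+1}^{d-1}$. Then $b_\alpha\in C^{d-1}(\mathbf L_\alpha^+)$. Restriction of functions $A[G]\to A[L_{\alpha+1}]$ is $L_{\alpha+1}$-linear, so
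$$\delta b_\alpha=(f^\theta-f^{\theta'})|_{L_{\alpha+1}} .$$
Hence $\xi_\alpha(\theta(\alpha))=\xi_\alpha(\theta'(\alpha))$. Thus $\theta$ and $\theta'$ agree on a closed unbounded set.

By Ulam's theorem, $\omega_r$ can be partitioned into $\aleph_r$ stationary sets, that is, sets meeting every closed unbounded set. The $|A|^{\aleph_r}$ functions $\theta$ that are constant on each part therefore give distinct cohomology classes. ∎

Taking $m=0$ and $r=n$ gives $|H^{n+1}(G,A[G])|\ge|A|^{\aleph_n}$. The total number of $(n+1)$-cochains is $(|A|\cdot\aleph_n)^{\aleph_n}=|A|^{\aleph_n}$. This proves Theorem C. ∎

## 5. Proof of Theorem A

### 5.1. Passage to a skew group algebra

For a set $Z$, let
$$R_Z=K[x_z:z\in Z]/(x_z^2-x_z).$$
We view its elements as functions on the power set of $Z$, with $x_z(U)=1$ if $z\in U$ and $x_z(U)=0$ otherwise. The ring $R_Z$ is von Neumann regular, so all its modules are flat. Its localizations at maximal ideals are the evaluations at subsets of $Z$. For $i=0,1$, let $K_i$ be the one-dimensional module on which every $x_z$ acts as $i$.

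Put $R=R_G$, with $G$ acting by $g\cdot x_h=x_{gh}$. Let $\Gamma=R\rtimes G$ be the skew group algebra, and let $I\subseteq R$ be the ideal generated by all the $x_g$. Letting $G$ act trivially on $K_0$ and $K_1$ makes them $\Gamma$-modules. There is an exact sequence of $\Gamma$-modules
$$0\to I\to R\to K_0\to0. \tag{5}$$

Put $\varepsilon=x_1$. The next lemma is a form of the Morita equivalence between a partial action and its globalization, due to Dokuchaev and Exel [DE].

**Lemma 5.1.** *We have $\operatorname{cd}^{\rm par}_KG=\operatorname{pd}_\Gamma I$ and*
$$\operatorname{pd}_\Gamma K_0\le\operatorname{gl.dim}K_{\rm par}G\le\operatorname{gl.dim}\Gamma .$$

*Proof.* The elements $\varepsilon g\varepsilon=x_1x_g\,g$ satisfy the defining relations of the $[g]$. This gives a homomorphism $K_{\rm par}G\to\varepsilon\Gamma\varepsilon$.

By Exel's normal form [E], the products $e_{h_1}\cdots e_{h_l}[g]$, with $\{h_1,\dots,h_l\}\subseteq G\setminus\{1,g\}$, form a basis of $K_{\rm par}G$. Their images $x_1x_gx_{h_1}\cdots x_{h_l}\,g$ form a basis of $\varepsilon\Gamma\varepsilon$. So $K_{\rm par}G\cong\varepsilon\Gamma\varepsilon$, and the module $B$ corresponds to $\varepsilon R=\varepsilon I$.

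Let $\mathcal C$ be the category of $\Gamma$-modules in which every element is fixed by some idempotent of $I$. It is closed under submodules, quotients and direct sums, and it contains $I$, $K_1$ and $\Gamma\varepsilon$. Since $x_g=g\varepsilon g^{-1}$, the module $\Gamma\varepsilon$ is a finitely generated projective generator of $\mathcal C$. Hence $M\mapsto\varepsilon M$ is an equivalence from $\mathcal C$ to the category of $\varepsilon\Gamma\varepsilon$-modules.

An object of $\mathcal C$ is projective in $\mathcal C$ exactly when it is projective over $\Gamma$: both conditions say that it is a summand of a direct sum of copies of $\Gamma\varepsilon$. So $\operatorname{pd}_{\varepsilon\Gamma\varepsilon}\varepsilon M=\operatorname{pd}_\Gamma M$ for all $M\in\mathcal C$.

Finally, the automorphism of $\Gamma$ that fixes $G$ and sends $x_g$ to $1-x_g$ interchanges $K_0$ and $K_1$. So $\operatorname{pd}_\Gamma K_0=\operatorname{pd}_\Gamma K_1$. ∎

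### 5.2. Two classical lower bounds

The next two lemmas are essentially due to Pierce [P] and to Eilenberg, Rosenberg and Zelinsky [ERZ]. We include short proofs.

**Lemma 5.2.** *If $|Z|\ge\aleph_n$, then $\operatorname{pd}_{R_Z}K_0\ge n+1$.*

*Proof.* For finite $S\subseteq Z$ put $x_S=\prod_{z\in S}x_z$. Order $Z$, and let $P_i=\bigoplus_{|S|=i}R_Zx_S$, with the alternating sum of inclusions as differential. Evaluated at $U\subseteq Z$, this becomes the augmented chain complex of the simplex on $U$. So it is a projective resolution of $K_0$.

Suppose that $\sigma$ as in (2) exists. For $|S|=n$, let $\phi(S)$ be the union of the finitely many $(n+1)$-element sets at which $\sigma(x_S)$ has a nonzero component. Kuratowski's free set theorem [K] applies to any map $\phi$ from $n$-element subsets to finite subsets of a set of size at least $\aleph_n$. It gives an $(n+1)$-element set $U$ with $z\notin\phi(U\setminus\{z\})$ for all $z\in U$.

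Thus each $\sigma(x_{U\setminus\{z\}})$ has zero $U$-component. After evaluation at $U$, the map $\sigma$ is zero while $\partial:P_{n+1}\to P_n$ is not. This contradicts (2). ∎

**Lemma 5.3.** *Let $N$ and $N'\neq 0$ be modules over $K$-algebras $\Lambda$ and $\Lambda'$. If $\operatorname{Tor}_h^\Lambda(M,N)\ne0$ for some $M$, then*
$$\operatorname{pd}_{\Lambda\otimes\Lambda'}(N\otimes N')\ge h+\operatorname{pd}_{\Lambda'}N' .$$

*Proof.* Let $P$ and $P'$ be projective resolutions of $N$ and $N'$. Suppose the left side is $d<\infty$. Then $P\otimes P'$ is homotopy equivalent to a complex vanishing above degree $d$. Hence so is the complex of $\Lambda'$-modules $(M\otimes_\Lambda P)\otimes P'$.

The complex of vector spaces $M\otimes_\Lambda P$ has a direct summand $K$ concentrated in degree $h$. So $P'$, shifted by $h$, is a direct summand of $(M\otimes_\Lambda P)\otimes P'$. Therefore $\operatorname{Ext}^i_{\Lambda'}(N',-)=0$ for $i>d-h$. ∎

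### 5.3. The computation

**Proposition 5.4.** *If $|G|=\aleph_n$ and $h=\operatorname{hd}_KG<\infty$, then*
$$\operatorname{pd}_\Gamma K_0=\operatorname{gl.dim}\Gamma=h+n+1 .$$

*Proof.* **Upper bound.** For a $\Gamma$-module $M$ and a $KG$-module $V$, make $M\otimes V$ a $\Gamma$-module by letting $R$ act on $M$ and $G$ act diagonally. Then $M\otimes KG\cong\Gamma\otimes_RM$, which is flat. By Lazard's theorem, $M\otimes V$ is flat whenever $V$ is flat. Tensoring $M$ with a flat resolution of $K$ of length $h$ shows that $\Gamma$ has weak global dimension at most $h$.

If every left ideal of a ring has at most $\aleph_n$ generators, its global dimension exceeds its weak global dimension by at most $n+1$ [O]. Since $\dim_K\Gamma=\aleph_n$, we get $\operatorname{gl.dim}\Gamma\le h+n+1$.

**Lower bound for $n\ge1$.** Homology commutes with directed unions, so there is a finitely generated $H\le G$ with $\operatorname{hd}_KH=h$. The set $Z$ of cosets $Hg$ has cardinality $\aleph_n$.

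Restrict a projective $\Gamma$-resolution of $K_0$ to $R\rtimes H$, over which $\Gamma$ is free. Then change rings along the surjection
$$R\rtimes H\to KH\otimes R_Z,\qquad x_g\mapsto x_{Hg}.$$
On underlying $R$-modules this is the exact functor $R_Z\otimes_R-$. So the result is a projective resolution of $K\otimes K_0$. By Lemmas 5.2 and 5.3, its length is at least $h+n+1$.

**Lower bound for $n=0$.** The algebra $\Gamma$ has an anti-automorphism fixing $R$ and inverting $G$, so we may treat $K_0$ as a right module. The functor $M\mapsto M/IM$ is exact and takes free $\Gamma$-modules to free $KG$-modules. Hence
$$\operatorname{Tor}^\Gamma_h(K_0,M)=H_h(G,M/IM).$$

Suppose $K_0$ has a projective resolution $P$ that vanishes above degree $h$. For any family of modules $M_i$, the map $P_h\otimes_\Gamma\prod M_i\to\prod (P_h\otimes_\Gamma M_i)$ is injective, because $P_h$ is projective. Therefore the map
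$$\operatorname{Tor}_h^\Gamma\Big(K_0,\prod M_i\Big)\to\prod\operatorname{Tor}^\Gamma_h(K_0,M_i) \tag{6}$$
is injective.

Choose a $KG$-module $V$ with $H_h(G,V)\ne0$. For $i\ge0$, let $J_i\subseteq R$ be the $G$-invariant ideal of functions vanishing at every $U\subseteq G$ with $|G\setminus U|\le i$. Put $M_i=(R/J_i)\otimes V$ and $M=\prod M_i$.

For finite $E\subseteq G$, let $y_E=\prod_{g\in E}(1-x_g)\in1+I$. Then $y_E\in J_i$ if and only if $|E|>i$. Since $G$ is infinite, it follows that $IM_i=M_i$. So the target of (6) is zero.

Every element of $IM$ is killed by some $y_E$. For $v\ne0$, no $y_E$ kills $(1\otimes v)_i\in M$, as one sees in any coordinate $i\ge|E|$. So $v\mapsto(1\otimes v)_i$ embeds the $KG$-module $V$ in $M/IM$. Since $H_{h+1}(G,-)=0$, the group $H_h(G,V)$ embeds in $H_h(G,M/IM)$. The source of (6) is therefore nonzero, a contradiction. ∎

*Proof of Theorem A.* Put $c=\operatorname{cd}_KG$ and $h=\operatorname{hd}_KG$.

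Since $R\cong\Gamma\otimes_{KG}K$ and $\Gamma$ is free over $KG$, we have $\operatorname{pd}_\Gamma R\le c$. The exact functor $K_1\otimes_R-$ takes projective $\Gamma$-modules to projective $KG$-modules, and takes $I$ to $K$. So $\operatorname{pd}_\Gamma I\ge c$, which recovers the inequality of [ADK].

Let $|G|=\aleph_n$. If $h=\infty$, then $c=\infty$ and all the quantities in the theorem are infinite. So assume $h<\infty$. The formula for the global dimension follows from Lemma 5.1 and Proposition 5.4. The sequence (5) gives
$$\operatorname{pd}_\Gamma I\le\max\{c,\ h+n\},\qquad h+n+1\le\max\{c,\ \operatorname{pd}_\Gamma I+1\}.$$
If $c\ge h+n$, the first inequality gives $\operatorname{pd}_\Gamma I=c$. If $c<h+n$, the two together give $\operatorname{pd}_\Gamma I=h+n$. By Lemma 5.1, this is the formula for $\operatorname{cd}^{\rm par}_KG$.

Finally, let $|G|\ge\aleph_\omega$. Lemma 5.2 gives $\operatorname{pd}_RK_0=\infty$, so $\operatorname{pd}_RI=\infty$. As $\Gamma$ is free over $R$, we get $\operatorname{pd}_\Gamma I=\infty$. ∎

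## 6. Proof of Theorem D, and consequences

We use two published results.

* An elementary amenable group of finite homological dimension over $K$ has homological dimension equal to its Hirsch length (Kropholler and Martínez-Pérez [KM]).
* Simple modules over the integral group ring of a polycyclic-by-finite group are finite (Roseblade [R]).

*Proof of Theorem D.* We may assume $h=\operatorname{hd}_KG<\infty$. Then the orders of the finite subgroups of $G$ are invertible in $K$. By (1) and Theorem A, it suffices to prove $\operatorname{cd}_KG\ge h+n+1$.

Let $N$ be the given nilpotent normal subgroup, and let $T$ be its torsion subgroup. The torsion-free nilpotent group $N/T$ has finite Hirsch length, so it is countable. Hence $|T|=\aleph_n$. Intersecting $T$ with the lower central series of $N$ gives a finite series, and some factor $V$ of it has cardinality $\aleph_n$. This factor is a module over the countable Noetherian ring $\mathbb Z[G/N]$.

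Over a countable Noetherian ring, Baer's criterion shows that every countable module embeds in a countable injective module. Also, direct sums of injective modules are injective. Choose a maximal independent family of nonzero cyclic submodules of $V$. Their sum is essential in $V$, so $V$ embeds in the direct sum of their countable injective hulls. The family therefore has $\aleph_n$ members.

Each member has a simple quotient, which is finite. There are only countably many such modules up to isomorphism, so one of them occurs $\aleph_n$ times. We obtain normal subgroups $L\le L'\le T$ of $G$ such that $W=L'/L$ is a direct sum of $\aleph_n$ copies of one finite simple module. In particular, $W$ is elementary abelian, and its centralizer has finite index in $G/L$.

The group $L$ is locally finite, with element orders invertible in $K$. So taking $L$-coinvariants is exact, and $\operatorname{cd}_K(G/L)\le\operatorname{cd}_KG<\infty$.

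The centralizer of $W$ has Hirsch length $h$, so it contains a finitely generated subgroup $H$ with $\operatorname{hd}_KH=h$. Let $W'$ be a complement to $W\cap H$ in $W$. Then $|W'|=\aleph_n$ and $H\times W'\le G/L$. By Lemma 5.3 and Theorem B,
$$\operatorname{cd}_KG\ge\operatorname{cd}_K(H\times W')\ge h+\operatorname{cd}_KW'\ge h+n+1.\qquad ∎$$

**Corollary 6.1.** *Let $G$ be locally finite of cardinality $\aleph_n$. The least dimension of a contractible $G$-CW-complex with finite stabilizers is $n+1$. For every nonzero ring $k$ in which the orders of the elements of $G$ are invertible, $\operatorname{cd}_kG=n+1$.*

*Proof.* The cellular chains of such a complex, with coefficients in $k$, form a projective $kG$-resolution of $k$. A complex of dimension $n+1$ is constructed in [DKLT]. Theorem C with $A=k$ gives $\operatorname{cd}_kG\ge n+1$. The case $k=\mathbb Q$ shows that the dimension $n+1$ is minimal. ∎

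By passing to subgroups, $\operatorname{cd}_kG=\infty$ for locally finite $G$ with $|G|\ge\aleph_\omega$. So Conjecture 1.7 of [DKLT] holds in full.

**Corollary 6.2.** *Every locally finite group satisfies $\operatorname{cd}^{\rm par}_KG=\operatorname{cd}_KG$.*

*Proof.* The finite case is in [J]. If $G$ has an element of order $\operatorname{char}K$, or if $|G|\ge\aleph_\omega$, both sides are infinite. Otherwise $|G|=\aleph_n$, $\operatorname{hd}_KG=0$ and $\operatorname{cd}_KG=n+1$, and Theorem A applies. ∎

The last corollary is the analogue for partial cohomology of the Stallings–Swan–Dunwoody theorem.

**Corollary 6.3.** *The partial augmentation ideal of $G$ over $K$ is projective if and only if $G$ is countable and acts on a tree with finite stabilizers whose orders are invertible in $K$.*

*Proof.* The ideal is projective exactly when $\operatorname{cd}^{\rm par}_KG\le1$. By Dunwoody's theorem [D], the condition on trees is equivalent to $\operatorname{cd}_KG\le1$. For countable groups the two dimensions agree.

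Suppose $G$ is uncountable and $\operatorname{cd}^{\rm par}_KG\le1$. Theorem A gives $\operatorname{cd}_KG\le1$ and $\operatorname{hd}_KG=0$. The second condition makes $G$ locally finite, and the first then contradicts Theorem B. ∎
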